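# A Short Proof of Concentration for Large-Scale Curve Time Series via White Noise Completion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Qiao (2018) showed that the sample covariance of a stationary Gaussian vector of curves concentrates at a rate governed by a *functional stability measure*. Their proof combines the Hanson–Wright inequality, polarization, and a passage from tails to moments and back. We give a proof that needs none of these. Adding independent Gaussian noise turns two projections of the data into independent white noises, and the estimation error is the conditional expectation of their inner product. Jensen's inequality then gives the bounds for quadratic and bilinear forms at every lag, with explicit constants. A second use of Jensen's inequality gives the Hilbert–Schmidt bounds. As an application, we obtain a shorter proof and a sharper form of the bound for covariances between estimated principal component scores.

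## 1 Introduction

In a large-scale curve time series, many curves are recorded at each time point, and they depend both on one another and on their past. Theory for such data starts from deviation bounds for sample covariances. These bounds must tolerate both kinds of dependence, as well as the infinite dimension of each curve.

Let $\mathbf X_t=(X_{t1},\dots,X_{tp})^T$, $t\in\mathbb Z$, be a centered stationary Gaussian sequence of vectors of curves on a compact interval $\mathcal U$, observed for $t=1,\dots,n$. For a lag $0\le h<n$, put $N=n-h$ and
$$
\boldsymbol\Sigma_h(u,v)=E\{\mathbf X_t(u)\mathbf X_{t+h}(v)^T\},\qquad 
\widehat{\boldsymbol\Sigma}_h(u,v)=\frac1N\sum_{t=1}^{N}\mathbf X_t(u)\mathbf X_{t+h}(v)^T .
$$
The main theorem of Guo and Qiao (2018, Theorem 1) gives exponential tail bounds for the quadratic and bilinear forms of $\widehat{\boldsymbol\Sigma}_0-\boldsymbol\Sigma_0$. Their Theorem 2 extends these bounds to Hilbert–Schmidt norms, and the rest of their theory rests on the two results.

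Their argument has three stages. Quadratic forms are handled by the Hanson–Wright inequality. Bilinear forms and nonzero lags are reduced to quadratic forms by polarization and union bounds. Finally, the tail bounds are converted into moment bounds of every order, summed along the Karhunen–Loève expansion, and converted back.

The purpose of this paper is to replace these stages by one identity. After scaling, each error in question has the form $U\cdot V-E(U\cdot V)$, where $(U,V)$ is a Gaussian vector whose covariance is at most the identity. Add independent Gaussian noise that brings the covariance up to the identity, and call the result $(Y,Z)$. Then
$$
U\cdot V-E(U\cdot V)=E(Y\cdot Z\mid U,V),\qquad Y,Z\ \text{independent standard Gaussian vectors}. \tag{1}
$$
This single step removes the serial dependence, the dependence between $U$ and $V$, and the centering. What remains is $Y\cdot Z$, whose moment generating function is a one-line computation. No concentration inequality is quoted and no matrix is diagonalized.

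**Related literature.** The original argument follows Basu and Michailidis (2015), who treated vector time series using the Hanson–Wright inequality of Rudelson and Vershynin (2013). We keep their classical bound on a Toeplitz matrix by its spectral density. The theorem reappears in Guo and Qiao (2023). Fang, Guo and Qiao (2022) extend it to sub-Gaussian linear processes, again through Hanson–Wright. Moshksar (2021) and Ziemann (2025) give elementary proofs of that inequality, both using diagonalization. Substituting either proof would leave the other two stages in place.

Our ingredients have precedents. Filling the gap between two covariances with independent noise goes back to Anderson (1955). Identity (1) is closest to Gaussian decoupling (Arcones and Giné, 1993; see also Krahmer, Mendelson and Rauhut, 2014). Decoupling corresponds to taking the noise to be an independent copy of $(U,-V)$, which leaves the serial dependence intact. Integrating a decoupled form by conditioning on one factor is standard, as in Rudelson and Vershynin (2013). The hyperbolic cosine of a Hilbert norm is a device of Pinelis and Sakhanenko (1986), and Guo and Qiao already apply a weighted Jensen inequality to powers of the norm. Our contribution is to choose the noise so that it decouples and whitens at once, and to carry the resulting exponential moment directly to the norm.

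**Outline of the paper.** Section 2 states the conditions, the main bounds, and their consequences for *functional principal component analysis* (FPCA). Section 3 discusses a refinement and the scope of the method. The proofs are in the Appendix, where Section A.1 contains the whole proof of the main theorem.

**Notation.** Let $\mathbb H=L_2(\mathcal U)$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $\mathbb H$ or $\mathbb H^p$, and $a\cdot b$ and $|a|$ for those of $\mathbb R^N$. The number of nonzero components of $\Phi\in\mathbb H^p$ is $\|\Phi\|_0$, and $\|\cdot\|_{\mathcal S}$ is the Hilbert–Schmidt norm. For a matrix of kernels $\mathbf A=(A_{jk})$, let $\|\mathbf A\|_{\max}=\max_{j,k}\|A_{jk}\|_{\mathcal S}$ and $\|\mathbf A\|_F^2=\sum_{j,k}\|A_{jk}\|_{\mathcal S}^2$. For symmetric matrices, $A\preceq B$ means that $B-A$ is positive semidefinite.

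## 2 Main results

Let $\Xi_h$ and $\widehat\Xi_h$ be the operators on $\mathbb H^p$ with kernels $\boldsymbol\Sigma_h$ and $\widehat{\boldsymbol\Sigma}_h$. Thus
$$
\langle\Phi_1,\widehat\Xi_h\Phi_2\rangle=\frac1N\sum_{t=1}^N\langle\Phi_1,\mathbf X_t\rangle\langle\Phi_2,\mathbf X_{t+h}\rangle ,
$$
and its expectation is $\langle\Phi_1,\Xi_h\Phi_2\rangle$. Write $\tau(\Phi)=\langle\Phi,\Xi_0\Phi\rangle^{1/2}$ for the standard deviation of $\langle\Phi,\mathbf X_t\rangle$, and let $\mathbb H_0^p=\{\Phi:0<\tau(\Phi)<\infty\}$.

### 2.1 Functional stability measure

We work under the conditions of Guo and Qiao (2018), omitting their continuity and uniform boundedness assumptions on the covariance functions.

**Condition 1.** (i) The spectral density operator $\mathscr F_\theta$ exists, so that
$$
\langle\Phi,\Xi_h\Phi\rangle=\int_{-\pi}^{\pi}e^{ih\theta}\langle\Phi,\mathscr F_\theta\Phi\rangle\,d\theta,\qquad h\in\mathbb Z,\ \Phi\in\mathbb H^p .
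$$
(ii) The functional stability measures
$$
\mathcal M_k=2\pi\operatorname*{ess\,sup}_{\theta\in[-\pi,\pi],\ \Phi\in\mathbb H_0^p,\ \|\Phi\|_0\le k}\frac{\langle\Phi,\mathscr F_\theta\Phi\rangle}{\tau^2(\Phi)},\qquad k=1,\dots,p,
$$
are finite.

**Condition 2.** $\lambda_0=\max_j\int_{\mathcal U}\Sigma_{0,jj}(u,u)\,du=\max_jE\|X_{tj}\|^2$ is finite.

Taking $h=0$ in Condition 1(i) shows that $\mathcal M_k\ge1$. We exclude the trivial case $\lambda_0=0$.

### 2.2 Concentration bounds on $\widehat\Xi_h$ and $\widehat{\boldsymbol\Sigma}_h$

The first theorem is the main result.

**Theorem 1.** *Assume Condition 1, and let $\Phi_1,\Phi_2\in\mathbb H_0^p$ satisfy $\max(\|\Phi_1\|_0,\|\Phi_2\|_0)\le k$. For every $0\le h<n$ and $\eta>0$,*
$$
P\Big\{\big|\langle\Phi_1,(\widehat\Xi_h-\Xi_h)\Phi_2\rangle\big|>2\mathcal M_k\,\tau(\Phi_1)\tau(\Phi_2)\,\eta\Big\}\le2\exp\{-N\min(\eta^2,\eta)/4\}. \tag{2}
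$$
*In particular, with $c=1/16$,*
$$
P\left\{\left|\frac{\langle\Phi_1,(\widehat\Xi_0-\Xi_0)\Phi_1\rangle}{\langle\Phi_1,\Xi_0\Phi_1\rangle}\right|>\mathcal M_k\eta\right\}\le2\exp\{-cn\min(\eta^2,\eta)\}, \tag{3}
$$
$$
P\left\{\left|\frac{\langle\Phi_1,(\widehat\Xi_0-\Xi_0)\Phi_2\rangle}{\langle\Phi_1,\Xi_0\Phi_1\rangle+\langle\Phi_2,\Xi_0\Phi_2\rangle}\right|>\mathcal M_k\eta\right\}\le2\exp\{-cn\min(\eta^2,\eta)\}. \tag{4}
$$

Two comments are in order. First, (3) and (4) are Theorem 1 of Guo and Qiao (2018), with an explicit $c$ and with the prefactor in (4) reduced from 4 to 2. Second, (2) contains their Proposition 1 on nonzero lags for all $h\le n/2$. That proposition has $n$ in the exponent, which requires some restriction on $h$: for $h=n-1$ the estimator is a single product.

**Theorem 2.** *Assume Conditions 1 and 2. For every $0\le h<n$, $\eta>0$ and $j,k=1,\dots,p$,*
$$
P\big\{\|\widehat\Sigma_{h,jk}-\Sigma_{h,jk}\|_{\mathcal S}>2\mathcal M_1\lambda_0\eta\big\}\le2\exp\{-N\min(\eta^2,\eta)/4\}, \tag{5}
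$$
$$
P\big\{\|\widehat{\boldsymbol\Sigma}_h-\boldsymbol\Sigma_h\|_{\max}>2\mathcal M_1\lambda_0\eta\big\}\le2p^2\exp\{-N\min(\eta^2,\eta)/4\}, \tag{6}
$$
$$
P\big\{\|\widehat{\boldsymbol\Sigma}_h-\boldsymbol\Sigma_h\|_F>2\mathcal M_1\lambda_0\,p\,\eta\big\}\le\min\Big[2\exp\{-N\min(\eta^2,\eta)/4\},\ \frac1{N\eta^2}\Big]. \tag{7}
$$
*In particular, if $\rho>0$ and $n\ge\rho^2\log p$, then with probability at least $1-2p^{2-\rho^2/4}$,*
$$
\|\widehat{\boldsymbol\Sigma}_0-\boldsymbol\Sigma_0\|_{\max}\le2\mathcal M_1\lambda_0\,\rho\sqrt{\log p/n}.
$$

For $h=0$, this gives Theorems 2 and 3 of Guo and Qiao (2018) with $\tilde c=1/4$. Their Frobenius bound has a polynomial tail, whereas (7) is also exponential.

### 2.3 Concentration bounds under a FPCA framework

Let $(\lambda_{jl},\phi_{jl})$ and $(\widehat\lambda_{jl},\widehat\phi_{jl})$ be the eigenpairs of $\Sigma_{0,jj}$ and $\widehat\Sigma_{0,jj}$. Eigenvalues are in decreasing order, eigenfunctions have unit norm, and signs are chosen so that $\langle\widehat\phi_{jl},\phi_{jl}\rangle\ge0$. Let $d_j\le\infty$ be the number of nonzero $\lambda_{jl}$.

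**Condition 3.** There are $c_0>0$ and $\alpha>1$ such that $\lambda_{jl}-\lambda_{j(l+1)}\ge\delta_l:=c_0l^{-\alpha-1}$ for all $j$ and $l\le d_j$.

Given $\eta>0$, put
$$
\epsilon_l=2\mathcal M_1\lambda_0\eta/\delta_l=2\mathcal M_1\lambda_0c_0^{-1}l^{\alpha+1}\eta .
$$

#### 2.3.1 Eigenvalues and eigenfunctions

For $g\in\mathbb H$, let $\|g^{-jl}\|_\lambda^2=\sum_{m\ne l}\lambda_{jm}\langle g,\phi_{jm}\rangle^2$.

**Theorem 3.** *Assume Conditions 1–3. For $l\le d_j$, $g\in\mathbb H$ and $\eta>0$, each of the following holds with probability at least $1-4\exp\{-n\min(\eta^2,\eta)/16\}$:*
$$
|\widehat\lambda_{jl}-\lambda_{jl}|\le\mathcal M_1\lambda_{jl}\eta+4\sqrt2\,\delta_l\epsilon_l^2, \tag{8}
$$
$$
\|\widehat\phi_{jl}-\phi_{jl}\|\le2\sqrt2\,\epsilon_l, \tag{9}
$$
$$
|\langle\widehat\phi_{jl}-\phi_{jl},g\rangle|\le2\mathcal M_1\lambda_{jl}^{1/2}\|g^{-jl}\|_\lambda\,\eta/\delta_l+7\|g\|\epsilon_l^2. \tag{10}
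$$

These correspond to Theorems 4 and 5 of Guo and Qiao (2018). Their form of (8) follows on inserting the bound $\lambda_{jl}\ge c_0\alpha^{-1}l^{-\alpha}$, which Condition 3 implies when $d_j=\infty$. Their version of (10) has an extra factor $\lambda_0$ in the first term, whereas (10) is invariant under rescaling of the data. The perturbation argument is standard (Bosq, 2000; Hall and Horowitz, 2007). We include it because the next theorem uses it.

#### 2.3.2 Covariance between principal component scores

Define the scores $\xi_{tjl}=\langle X_{tj},\phi_{jl}\rangle$ and $\widehat\xi_{tjl}=\langle X_{tj},\widehat\phi_{jl}\rangle$. Let $\sigma_{jklm}=E(\xi_{tjl}\xi_{tkm})$ and $\widehat\sigma_{jklm}=n^{-1}\sum_{t=1}^n\widehat\xi_{tjl}\widehat\xi_{tkm}$.

**Theorem 4.** *Assume Conditions 1–3. For $l\le d_j$, $m\le d_k$ and $\eta>0$,*
$$
P\left\{\frac{|\widehat\sigma_{jklm}-\sigma_{jklm}|}{(\lambda_{jl}\lambda_{km})^{1/2}}>26\,\mathcal M_1\lambda_0c_0^{-1}\max(l,m)^{\alpha+1}\eta\right\}\le6\exp\{-n\min(\eta^2,\eta)/4\}. \tag{11}
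$$

Theorem 6(ii) of Guo and Qiao (2018) has a leading term of the same order in $l$, $m$, $\mathcal M_1$ and $\eta$. It also has a second term of order $\mathcal M_1^2(l+m)^{3\alpha+2}\eta^2$ and an additional exceptional probability, and both are absent from (11). A union bound therefore gives their rate $\mathcal M_1L^{\alpha+1}\{\log(pL)/n\}^{1/2}$, uniformly over $j,k\le p$ and $l,m\le L$, once $n$ exceeds a multiple of $\log(pL)$. They require $n$ to exceed a multiple of $\mathcal M_1^2L^{4\alpha+2}\log(pL)$.

## 3 Discussion

We close with two remarks. First, whitening only one of the two projections improves the dependence on the stability measure. In the notation of Section A.1, $C\preceq\operatorname{diag}(K,I_N)$, where $K=2\operatorname{Cov}(U)$ has eigenvalues $\mu_i\in[0,1]$ with sum $N/\mathcal M_k$. Completing $C$ to this matrix replaces (A.2) by
$$
E\cosh(sND)\le\prod_i(1-s^2\mu_i)^{-1/2}\le e^{Ns^2/\mathcal M_k},\qquad 0\le s\le1/2 .
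$$
The choice $s=\min(\mathcal M_k\eta,1)/2$ then replaces $\eta^2$ by $\mathcal M_k\eta^2$ in the exponent of (2). The same holds for Theorem 2 with $\mathcal M_1$, so the typical errors are of order $(\mathcal M_1/N)^{1/2}$ rather than $\mathcal M_1/N^{1/2}$.

Second, the completion uses the fact that uncorrelated jointly Gaussian vectors are independent. It covers the setting of Guo and Qiao (2018), but not the sub-Gaussian extension of Fang, Guo and Qiao (2022). We have not revisited the application to vector functional autoregressions in the former paper.

# Appendix

## A Technical proofs

### A.1 Proof of Theorem 1

Define $U,V\in\mathbb R^N$ and $D=D(\Phi_1,\Phi_2)$ by
$$
U_t=\frac{\langle\Phi_1,\mathbf X_t\rangle}{\sqrt{2\mathcal M_k}\,\tau(\Phi_1)},\qquad 
V_t=\frac{\langle\Phi_2,\mathbf X_{t+h}\rangle}{\sqrt{2\mathcal M_k}\,\tau(\Phi_2)},\qquad 
D=\frac{\langle\Phi_1,(\widehat\Xi_h-\Xi_h)\Phi_2\rangle}{2\mathcal M_k\tau(\Phi_1)\tau(\Phi_2)},
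$$
so that $ND=U\cdot V-E(U\cdot V)$. By Condition 1, for $a\in\mathbb R^N$,
$$
\operatorname{Var}(a\cdot U)=\int_{-\pi}^{\pi}\Big|\sum_ta_te^{it\theta}\Big|^2\frac{\langle\Phi_1,\mathscr F_\theta\Phi_1\rangle}{2\mathcal M_k\tau^2(\Phi_1)}\,d\theta\le\frac{|a|^2}2,
$$
and likewise for $V$. Hence
$$
\operatorname{Var}(a\cdot U+b\cdot V)\le2\operatorname{Var}(a\cdot U)+2\operatorname{Var}(b\cdot V)\le|a|^2+|b|^2 .
$$
That is, the covariance matrix $C$ of $(U,V)$ satisfies $C\preceq I_{2N}$.

Take $(U',V')$ centered Gaussian with covariance $I_{2N}-C$, independent of $(U,V)$. Then $Y=U+U'$ and $Z=V+V'$ are independent standard Gaussian vectors. Since $0=E(Y\cdot Z)=E(U\cdot V)+E(U'\cdot V')$,
$$
E(Y\cdot Z\mid U,V)=U\cdot V+E(U'\cdot V')=ND. \tag{A.1}
$$
Apply Jensen's inequality, and then integrate over $Z$ and $Y$ in turn. For $0\le s\le1/2$,
$$
E\cosh(sND)\le E\cosh(s\,Y\cdot Z)=Ee^{s^2|Y|^2/2}=(1-s^2)^{-N/2}\le e^{Ns^2}. \tag{A.2}
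$$
Markov's inequality with $s=\min(\eta,1)/2$ now gives
$$
P(|D|>\eta)\le\frac{e^{Ns^2}}{\cosh(sN\eta)}\le2e^{-Ns(\eta-s)}\le2e^{-N\min(\eta^2,\eta)/4}, \tag{A.3}
$$
which is (2). For (3), take $h=0$ and $\Phi_2=\Phi_1$, and replace $\eta$ by $\eta/2$. For (4), use $2\tau(\Phi_1)\tau(\Phi_2)\le\tau^2(\Phi_1)+\tau^2(\Phi_2)$. $\square$

### A.2 Proof of Theorem 2

Let $(e_l)$ be any orthonormal basis of $\mathbb H$. Let $e_{jl}\in\mathbb H^p$ have $e_l$ in position $j$ and zeros elsewhere, so that $\sum_l\tau^2(e_{jl})=E\|X_{tj}\|^2\le\lambda_0$. Put $T=\|\widehat\Sigma_{h,jk}-\Sigma_{h,jk}\|_{\mathcal S}/(2\mathcal M_1\lambda_0)$. By Parseval's identity,
$$
T^2=\sum_{l,m}w_{lm}D^2(e_{jl},e_{km}),\qquad w_{lm}=\frac{\tau^2(e_{jl})\tau^2(e_{km})}{\lambda_0^2},\qquad\sum_{l,m}w_{lm}\le1 .
$$
Here $D$ is formed with $\mathcal M_1$. Coordinates with $w_{lm}=0$ vanish almost surely and are omitted.

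The function $x\mapsto\cosh(sN\sqrt x)$ is convex on $[0,\infty)$, because its power series has nonnegative coefficients. Place any missing weight at $x=0$. Jensen's inequality and (A.2) give $E\cosh(sNT)\le e^{Ns^2}$ for $0\le s\le 1/2$. Thus (A.3) holds with $T$ in place of $D$, which is (5). A union bound gives (6), and $\eta=\rho\sqrt{\log p/n}\le1$ gives the last assertion.

For (7), take $T=\|\widehat{\boldsymbol\Sigma}_h-\boldsymbol\Sigma_h\|_F/(2\mathcal M_1\lambda_0p)$ and sum over $j$ and $k$ as well, with weights $w_{lm}/p^2$. This gives the exponential bound. Also, (A.1) implies $ED^2\le E(Y\cdot Z)^2/N^2=1/N$. Hence $ET^2\le1/N$, and Markov's inequality gives the other bound. $\square$

### A.3 Proof of Theorem 3

Drop the indices $j,l$, and regard $\Sigma=\Sigma_{0,jj}$ and $\widehat\Sigma=\widehat\Sigma_{0,jj}$ as operators on $\mathbb H$. Let $\Delta=\widehat\Sigma-\Sigma$ and $r=\widehat\phi-\phi$. We work on the event
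$$
\Omega_j=\{\|\Delta\|_{\mathcal S}\le2\mathcal M_1\lambda_0\eta\}=\{\|\Delta\|_{\mathcal S}\le\delta\epsilon\},
$$
whose probability is controlled by (5).

Weyl's inequality gives $|\widehat\lambda-\lambda|\le\|\Delta\|_{\mathcal S}\le\delta\epsilon$. Thus $B=(\widehat\lambda-\lambda)I-\Delta$ has operator norm at most $2\delta\epsilon$. The eigenvalue equations give
$$
(\Sigma-\lambda I)r=B\widehat\phi . \tag{A.4}
$$
Let $S$ be the inverse of $\Sigma-\lambda I$ on $\phi^\perp$, extended by $S\phi=0$. It is self-adjoint, and its norm is at most $1/\delta$ by Condition 3. By (A.4), the component of $r$ orthogonal to $\phi$ is $SB\widehat\phi$. With $\kappa=\langle\widehat\phi,\phi\rangle\in[0,1]$,
$$
\|r\|^2=2(1-\kappa)\le2(1-\kappa^2)=2\|SB\widehat\phi\|^2\le8\epsilon^2,
$$
which is (9).

Pairing (A.4) with $\phi$ gives $\langle\phi,B\phi\rangle=-\langle\phi,Br\rangle$. Therefore $|\widehat\lambda-\lambda-\langle\phi,\Delta\phi\rangle|\le4\sqrt2\,\delta\epsilon^2$. Bounding $\langle\phi,\Delta\phi\rangle$ by (3) gives (8).

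Finally, $\langle r,\phi\rangle=-\|r\|^2/2$ and $SB\phi=-S\Delta\phi$, so
$$
r+S\Delta\phi=SBr-\tfrac12\|r\|^2\phi .
$$
The two terms on the right are orthogonal, with norms at most $4\sqrt2\,\epsilon^2$ and $4\epsilon^2$. Hence $|\langle r,g\rangle|\le|\langle Sg,\Delta\phi\rangle|+7\|g\|\epsilon^2$. Since $\langle Sg,\Sigma Sg\rangle\le\|g^{-jl}\|_\lambda^2/\delta^2$, applying (2) to $Sg$ and $\phi$, each placed in position $j$, gives (10). If $\langle Sg,\Sigma Sg\rangle=0$, then $\langle Sg,\Delta\phi\rangle=0$ almost surely and (10) is immediate. $\square$

### A.4 Proof of Theorem 4

We compare true and estimated scores in the empirical norm $|x|_n=(n^{-1}\sum_tx_t^2)^{1/2}$. Keep the notation of Section A.3, and note that $\delta\le\lambda\le\lambda_0$. On $\Omega_j$, the vector $(\widehat\Sigma-\lambda I)r=(\widehat\lambda-\lambda)\widehat\phi-\Delta\phi$ has norm at most $2\delta\epsilon$. Therefore
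$$
|\widehat\xi-\xi|_n^2=\langle r,\widehat\Sigma r\rangle\le\lambda\|r\|^2+2\delta\epsilon\|r\|\le16\lambda\epsilon^2 .
$$
Moreover, $|\widehat\xi|_n^2=\widehat\lambda$ and $|\xi|_n^2=\lambda+\langle\phi,\Delta\phi\rangle$ are both at most $\lambda(1+\epsilon)$.

Apply these bounds to $(j,l)$ and $(k,m)$, now writing $\epsilon=\max(\epsilon_l,\epsilon_m)$. Let $\widetilde\sigma=n^{-1}\sum_t\xi_{tjl}\xi_{tkm}$. By the Cauchy–Schwarz inequality, on $\Omega_j\cap\Omega_k$,
$$
\frac{|\widehat\sigma_{jklm}-\widetilde\sigma|}{(\lambda_{jl}\lambda_{km})^{1/2}}\le\min\big\{8\epsilon\sqrt{1+\epsilon},\ 2(1+\epsilon)\big\}\le12\epsilon .
$$
The first bound comes from replacing one score vector at a time, and is used when $\epsilon\le1$. The second comes from bounding $\widehat\sigma_{jklm}$ and $\widetilde\sigma$ separately, and is used when $\epsilon>1$.

By (2), $|\widetilde\sigma-\sigma_{jklm}|/(\lambda_{jl}\lambda_{km})^{1/2}\le2\mathcal M_1\eta\le\epsilon$ outside one further event. The relative error is thus at most $13\epsilon$ outside three events, each of probability at most $2\exp\{-n\min(\eta^2,\eta)/4\}$. This is (11). $\square$
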